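# A SHORT PROOF OF THE CRAMÉR–LUNDBERG ASYMPTOTICS FOR A MARKOV ADDITIVE PROCESS WITH LINEAR MOVEMENTS AND UPWARD JUMPS

Claude

*Autonomous unpublished manuscript*

A risk process whose premium rate may have either sign leads to a Markov additive process that moves linearly between the transitions of a finite background chain and jumps only upward. Miyazawa (2004) proved that its hitting probabilities at high levels decay exponentially, and he computed the prefactor for every pair of initial and hitting states. We give a short, self-contained proof of this theorem. The backward equation for the hitting probabilities has a conserved quantity, and three instances of it determine the prefactor. A telescoping argument gives the convergence. No ladder heights, time reversal, Wiener–Hopf factorization or renewal theorem are used. Under negative drift, the proof requires only that the Lundberg equation have a positive root.

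*AMS 2020 subject classifications.* Primary 60J25, 91G05; secondary 60K25, 45J05.

*Key words and phrases.* Markov additive process, ruin probability, decay rate, backward equation, conservation law.

**1. Introduction.** Suppose that the premiums and claims of an insurer are modulated by a finite Markov chain $M(t)$, and that the net premium rate is negative in some states. The accumulated loss $Y(t)$ is then a Markov additive process that can reach a level $x>0$ either continuously or by a jump. If $x$ is the initial reserve, the hitting time $\tau_x^+$ of this level is the time of ruin. The main result of Miyazawa (2004), his Theorem 5.1, states that for light-tailed claims

$$e^{\alpha x}P(M(\tau_x^+)=j\mid M(0)=i)$$

converges as $x\to\infty$, where $\alpha$ is the Lundberg root. The limit is expressed through the minimal solution $(K,L)$ of a nonlinear matrix equation.

Miyazawa starts from a duality formula obtained by Palm calculus. He combines it with the matrix exponential form of Miyazawa and Takada (2002) to find a ladder height distribution, modifies that distribution into a Markov renewal kernel, and factorizes the transform of the kernel. He then applies the Markov renewal theorem and evaluates the resulting integrals.

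The other established route is an exponential change of measure [see Asmussen and Albrecher (2010)]. Van Kreveld, Mandjes and Dorsman (2024) combine it with Wiener–Hopf theory to obtain exact ruin asymptotics for the wider class of spectrally positive Markov additive processes. One can also work with the transform of the supremum, which Asmussen and Kella (2000) give up to unknown constants. Dieker and Mandjes (2011) identify the constants by a discrete-time embedding, and D'Auria, Ivanovs, Kella and Mandjes (2010) do so by Jordan chains and a count of the zeros of a determinant.

We show that the theorem can be proved without this fluctuation theory. Pairing the backward equation with a solution of its adjoint equation gives a quantity that does not depend on the level. Two bounded adjoint solutions determine the hitting probabilities at level $0+$, and a third, which grows like $e^{\alpha x}$, carries this information to infinity. Besides the Perron–Frobenius theorem and the exponential martingale, the proof of the limit formula uses only calculus. We also construct $(K,L)$, so no result of the papers above is assumed.

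The individual devices have precedents. The backward equation is standard in risk theory [see, e.g., Li and Lu (2008)], and integrating it against a matrix exponential is akin to the matrix Dickson–Hipp operator used by Cheung and Feng (2013). The constancy of the adjoint pairing is classical for delay equations [de Bruijn (1950) and Bellman and Cooke (1959)]. Following a sequence along which an upper limit is attained is the idea of Erdős, Feller and Pollard (1949); see also Section XI.2 of Feller (1971). Monotone iteration is the usual way to construct minimal solutions [see, e.g., Asmussen (1995)]. Our contribution is to derive the whole theorem, including the properties of $K$ on which its statement depends, from one conservation law.

Section 2 describes the model and the assumptions. The conservation law is proved in Section 3, and Section 4 uses it to compute the boundary value. The asymptotics are derived in Section 5, and Section 6 gives applications.

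**2. The Markov additive process.** We begin with the notation, which mostly follows Miyazawa (2004). A square matrix is called ML if it has no negative entry off the diagonal. Inequalities between matrices are entrywise, $\mathbf e$ is a column of ones, and $\Delta_{\mathbf a}$ is the diagonal matrix with diagonal $\mathbf a$.

Let $S$ be a finite set, $C$ an $S\times S$ ML matrix, and $D(dy)$ an $S\times S$ matrix of finite measures on $(0,\infty)$ with total mass $D$. We assume that

$$Q=C+D$$

is an irreducible rate matrix, and write $\boldsymbol\pi$ for its stationary distribution. Put $c(i)=-C_{ii}$ and

$$U(dy)=(C+\Delta_{\mathbf c})\delta_0(dy)+D(dy).$$

The process $(M(t),Y(t))$ is right continuous, with $Y(0)=0$. While $M(t)=i$, the component $Y(t)$ has slope $v(i)\neq0$. At rate $U_{ij}(dy)$, the background state moves from $i$ to $j$ (possibly $j=i$) and $Y(t)$ jumps by $y$. We write $P_i$ and $E_i$ when $M(0)=i$. The sets $S^-$ and $S^+$ consist of the states with negative and positive slope, and superscripts $\pm$ denote the corresponding subvectors and blocks.

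Let $\hat D(\theta)=\int_0^\infty e^{\theta y}D(dy)$. When this matrix is finite, put

$$A(\theta)=C+\hat D(\theta)+\theta\Delta_{\mathbf v},\qquad A'(\theta)=\Delta_{\mathbf v}+\int_0^\infty ye^{\theta y}D(dy).$$

Then [Proposition XI.2.2 of Asmussen (2003)]

$$E_i\big(e^{\theta Y(t)};M(t)=j\big)=\big[e^{tA(\theta)}\big]_{ij}.\tag{2.1}$$

The matrix $A(\theta)$ is ML and irreducible. By the Perron–Frobenius theorem, its eigenvalue $\kappa(\theta)$ of largest real part is real and simple, and has positive left and right eigenvectors. We always assume that the drift is negative:

$$\eta^{(0)}\equiv\boldsymbol\pi A'(0)\mathbf e<0.\tag{2.2}$$

In particular, $S^-$ is not empty. The light tail conditions are:

(i) $\hat D(\theta)$ is finite for some $\theta>0$;

(ii) $\hat D(\theta)$ is unbounded on the set of $\theta>0$ where it is finite.

Their only role is to produce a root of $\kappa$, by the following standard argument.

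LEMMA 2.1. *Under* (2.2) *and* (i), *$\kappa$ has at most one positive root. If* (ii) *also holds, it has exactly one.*

PROOF. By Kingman (1961), the spectral radius of a nonnegative matrix with log-convex entries is log-convex. Applied to (2.1), this shows that $\kappa$ is convex. We have $\kappa(0)=0$, and differentiating the simple eigenvalue gives $\kappa'(0)=\eta^{(0)}<0$. This proves the first claim. For the second, it suffices by continuity to show that $\kappa$ takes a positive value.

By (ii), some entry $\hat D_{ij}(\theta)$ tends to infinity as $\theta$ increases to the right end point $\theta^*\le\infty$ of the domain of $\hat D$. Put $b(\theta)=\max_k(c(k)+\theta|v(k)|)$, so that $A(\theta)+b(\theta)I\ge0$. By irreducibility, the edge $(i,j)$ lies on a cycle, of length $m$, say. Hence, for some $\varepsilon>0$ independent of $\theta>0$,

$$(\kappa(\theta)+b(\theta))^m\ge\big[(A(\theta)+b(\theta)I)^m\big]_{ii}\ge\varepsilon\hat D_{ij}(\theta).$$

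If $\theta^*<\infty$, then $b$ is bounded. If $\theta^*=\infty$, then $b$ grows linearly and $\hat D_{ij}$ at least exponentially. In both cases $\kappa(\theta)>0$ near $\theta^*$. □

From here on we drop (i) and (ii), and assume in addition to (2.2) only that

$$\hat D(\alpha)\text{ is finite and }\kappa(\alpha)=0\text{ for some }\alpha>0.\tag{2.3}$$

Fix a positive row vector $\boldsymbol\mu$ and a positive column vector $\mathbf h$ with $\boldsymbol\mu A(\alpha)=\mathbf 0$ and $A(\alpha)\mathbf h=\mathbf 0$. Their normalization will not matter. Put

$$\eta^{(\alpha)}=\boldsymbol\mu A'(\alpha)\mathbf h.$$

This number is finite under (ii). In general we allow it to be $+\infty$.

REMARK 2.1. In Miyazawa (2004), condition (ii) is printed with a prime on the matrix. If this is read as unboundedness of the derivative, a root need not exist. Take one state with $v=-1$ and $D(dy)=y^{-2}e^{-y}\,dy$ on $(1,\infty)$. The derivative of $\hat D$ blows up at $\theta^*=1$. However, $\kappa(1)=-D<0$, so by convexity the drift is negative and $\kappa<0$ on $(0,1]$. Assumption (2.3) includes every case, under either reading, in which $\alpha$ exists.

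**3. The hitting probability.** This section derives the backward equation and its conservation law. Let $\tau_x^+=\inf\{t\ge0;Y(t)\ge x\}$ and

$$\Psi_{ij}(x)=P_i(\tau_x^+<\infty,\ M(\tau_x^+)=j),\qquad x\in\mathbb R.$$

Thus $\Psi(x)=I$ for $x\le0$. By (2.1), $e^{\alpha Y(t)}h_{M(t)}$ is a positive martingale. The maximal inequality therefore gives Lundberg's bound

$$P_i(\tau_x^+<\infty)\le\gamma e^{-\alpha x},\qquad x\in\mathbb R,\tag{3.1}$$

where $\gamma=\max_kh_k/\min_kh_k$.

LEMMA 3.1. *The function $\Psi$ is Lipschitz on $(0,\infty)$ and, for almost all $x>0$,*

$$\Delta_{\mathbf v}\Psi'(x)=C\Psi(x)+\int_0^\infty D(dy)\Psi(x-y).\tag{3.2}$$

*Moreover, the rows indexed by $S^+$ vanish in the matrix*

$$\Gamma\equiv\Delta_{\mathbf v}(\Psi(0+)-I).$$

PROOF. Put $F(x)=\int_{[0,\infty)}U(dy)\Psi(x-y)$, a bounded function. Let $x>0$ and $t\geq 0$ satisfy $x-v(i)t>0$. Conditioning on the first transition in $[0,t]$, if there is one, gives

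$$\Psi_{ij}(x)=e^{-c(i)t}\Psi_{ij}(x-v(i)t)+\int_0^te^{-c(i)u}F_{ij}(x-v(i)u)\,du.$$

This says that, on $(0,\infty)$, $e^{c(i)x/v(i)}\Psi_{ij}(x)$ is an indefinite integral of $e^{c(i)x/v(i)}F_{ij}(x)/v(i)$. Hence $\Psi$ is locally absolutely continuous and $\Delta_{\mathbf v}\Psi'+\Delta_{\mathbf c}\Psi=F$ almost everywhere, which is (3.2). In particular $\Psi'$ is bounded, so $\Psi(0+)$ exists. For $i\in S^+$ we have $\Psi_{ii}(x)\ge e^{-c(i)x/v(i)}$. Since $\Psi(x)$ is substochastic, row $i$ of $\Psi(0+)$ equals row $i$ of $I$. □

The equation adjoint to (3.2) has the solution $e^{xB}Z$, where $B$ is a square matrix and the columns of $Z$ are indexed by $S$, when

$$BZ\Delta_{\mathbf v}+ZC+\int_0^\infty e^{yB}ZD(dy)=0.\tag{3.3}$$

The next lemma is the basis of all our computations.

LEMMA 3.2. *Suppose that* (3.3) *holds and that $e^{xB}=O(e^{\alpha x})$ for $x\ge0$. Then*

$$J=e^{xB}Z\Delta_{\mathbf v}\Psi(x)+\iint_{x-y<w<x}e^{(w+y)B}ZD(dy)\Psi(w)\,dw\tag{3.4}$$

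*does not depend on $x>0$, and*

$$J=Z\Gamma+Z\Delta_{\mathbf v}+\int_0^\infty\Big(\int_0^ye^{uB}du\Big)ZD(dy),\tag{3.5}$$

$$BJ=BZ\Gamma-ZQ.\tag{3.6}$$

*If $e^{xB}$ is bounded for $x\ge0$, then $J=0$.*

PROOF. For fixed $y$, the integral over $w$ in (3.4) is absolutely continuous in $x$. Both it and its derivative are $O(e^{\alpha y})$, uniformly for bounded $x>0$. Since $\hat D(\alpha)$ is finite, Fubini's theorem shows that the right side of (3.4) is locally absolutely continuous, with derivative

$$e^{xB}\Big(BZ\Delta_{\mathbf v}+\int_0^\infty e^{yB}ZD(dy)\Big)\Psi(x)+e^{xB}Z\Big(\Delta_{\mathbf v}\Psi'(x)-\int_0^\infty D(dy)\Psi(x-y)\Big).$$

By (3.3) and (3.2), this equals $-e^{xB}ZC\Psi(x)+e^{xB}ZC\Psi(x)=0$.

Letting $x\downarrow0$ in (3.4) gives (3.5), because $\Psi(w)=I$ for $w\le0$. Multiplying (3.5) by $B$ and using (3.3), we get

$$BJ=BZ\Gamma+BZ\Delta_{\mathbf v}+\int_0^\infty(e^{yB}-I)ZD(dy)=BZ\Gamma-ZC-ZD,$$

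which is (3.6).

Finally, let $e^{xB}$ be bounded. The integral over $w$ is then $O(y)$ uniformly in $x$, and $\Psi(x)\to0$ as $x\to\infty$ by (3.1). Dominated convergence in (3.4) gives $J=0$. □

**4. The boundary value.** We now compute $\Gamma$. For an $S^-\times S^-$ ML matrix $K$ and an $S^-\times S^+$ nonnegative matrix $L$, consider the equation

$$KW\Delta_{\mathbf v}+WC+\int_0^\infty e^{yK}WD(dy)=0,\qquad W=(I,L).\tag{4.1}$$

This is equation (3.11) of Miyazawa (2004), who denotes its minimal solution by $(K^{(-)},L^{-+})$. It is also (3.3) for the pair $(K,W)$.

LEMMA 4.1. *Equation* (4.1) *has an entrywise minimal solution $(K,L)$. For this solution $\boldsymbol\pi^-K\le\mathbf 0$, and $e^{xK}$ is bounded for $x\ge0$.*

PROOF. Put $V=\Delta_{|\mathbf v|}$, choose $\lambda>0$ with $C+\lambda V\ge0$, and write $X=K+\lambda I$. Since $W\Delta_{\mathbf v}V^{-1}=(-I,L)$, equation (4.1) is equivalent to

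$$(X,2\lambda L)=(0,XL)+\Big(W(C+\lambda V)+\int_0^\infty e^{-\lambda y}e^{yX}WD(dy)\Big)V^{-1}.\tag{4.2}$$

The exponential of an ML matrix is nonnegative, so the first block of (4.2) shows that every solution has $X\ge0$.

The right side of (4.2) is nonnegative and nondecreasing in $(X,L)\ge0$. Hence the iteration of (4.2) from $(0,0)$ gives an increasing sequence that lies below every solution. The iteration preserves the inequalities

$$\boldsymbol\pi^-X\le\lambda\boldsymbol\pi^-,\qquad\boldsymbol\pi^-L\le\boldsymbol\pi^+.\tag{4.3}$$

Indeed, they imply $\boldsymbol\pi^-e^{-\lambda y}e^{yX}\le\boldsymbol\pi^-$ and $\boldsymbol\pi^-W\le\boldsymbol\pi$. So $\boldsymbol\pi^-$ times the right side of (4.2) is at most

$$(\mathbf 0,\lambda\boldsymbol\pi^+)+\boldsymbol\pi(Q+\lambda V)V^{-1}=(\lambda\boldsymbol\pi^-,2\lambda\boldsymbol\pi^+).$$

As $\boldsymbol\pi$ is positive, the sequence is bounded. By monotone convergence its limit solves (4.2), and is therefore the minimal solution. The limit satisfies (4.3), which gives $\boldsymbol\pi^-K\le\mathbf 0$ and $\boldsymbol\pi^-e^{xK}\le\boldsymbol\pi^-$. The last inequality bounds the nonnegative matrix $e^{xK}$. □

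Let $(K,L)$ be this minimal solution, and let $\Gamma^-$ be the $S^-\times S$ matrix formed by the rows of $\Gamma$ indexed by $S^-$.

LEMMA 4.2. *There is a unique vector $\mathbf k^-$ with $K\mathbf k^-=\mathbf 0$ and $\boldsymbol\pi^-\mathbf k^-=1$, and it is positive. The matrix $R=\mathbf k^-\boldsymbol\pi^--K$ is nonsingular, and*

$$\Gamma^-=-\mathbf k^-\boldsymbol\pi A'(0)-R^{-1}WQ,\qquad\boldsymbol\pi^-R^{-1}WQ=\mathbf 0.\tag{4.4}$$

PROOF. Apply Lemma 3.2 with $(B,Z)=(0,\boldsymbol\pi)$ and with $(B,Z)=(K,W)$. In both cases $J=0$. The rows of $\Gamma$ in $S^+$ vanish, so (3.5) in the first case and (3.6) in the second give

$$\boldsymbol\pi^-\Gamma^-=-\boldsymbol\pi A'(0),\qquad K\Gamma^-=WQ.\tag{4.5}$$

Define $\mathbf k^-=-\Gamma^-\mathbf e/\eta^{(0)}$. Multiplying (4.5) by $\mathbf e$ gives $\boldsymbol\pi^-\mathbf k^-=1$ and $K\mathbf k^-=\mathbf 0$. For $i\in S^-$, consider the event that there is no transition up to time $t$, and apply (3.1) from that time on. This yields, for large $t$,

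$$[\Gamma\mathbf e]_i=|v(i)|\lim_{x\downarrow0}P_i(\tau_x^+=\infty)\ge|v(i)|e^{-c(i)t}\big(1-\gamma e^{-\alpha|v(i)|t}\big)>0.$$

So $\mathbf k^-$ is positive. Since $\boldsymbol\pi^-K\le\mathbf 0$ and $\boldsymbol\pi^-K\mathbf k^-=0$, it follows that $\boldsymbol\pi^-K=\mathbf 0$.

If $\mathbf zK=\mathbf 0$, then $\mathbf zWQ=\mathbf 0$ by (4.5). Hence $\mathbf zW=(\mathbf z,\mathbf zL)$ is a multiple of $\boldsymbol\pi$, and $\mathbf z$ is a multiple of $\boldsymbol\pi^-$. Thus $K$ has nullity one, and $\mathbf k^-$ is unique.

If $\mathbf zR=\mathbf 0$, then $\mathbf z\mathbf k^-=\mathbf zR\mathbf k^-=0$, and so $\mathbf zK=\mathbf 0$. Then $\mathbf z$ is a multiple of $\boldsymbol\pi^-$ with $\mathbf z\mathbf k^-=0$, that is, $\mathbf z=\mathbf 0$. Thus $R$ is nonsingular.

By (4.5), $R\Gamma^-=-\mathbf k^-\boldsymbol\pi A'(0)-WQ$. Since $R\mathbf k^-=\mathbf k^-$, this is the first formula in (4.4). Since $\boldsymbol\pi^-R=\boldsymbol\pi^-$, we also have $\boldsymbol\pi^-R^{-1}WQ=\boldsymbol\pi^-K\Gamma^-=\mathbf 0$. □

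**5. Asymptotic behavior of the hitting probability.** Put $G(x)=e^{\alpha x}\Psi(x)$. By (3.1), its entries lie in $[0,\gamma]$ for all real $x$. By (3.2), for almost all $x>0$,

$$\Delta_{\mathbf v}G'(x)=(C+\alpha\Delta_{\mathbf v})G(x)+\int_0^\infty e^{\alpha y}D(dy)G(x-y).\tag{5.1}$$

The constant vector $\mathbf h$ solves the same equation. We first show that the increments of $G$ vanish at infinity.

LEMMA 5.1. *For every real $a$, $G(x+a)-G(x)\to0$ as $x\to\infty$.*

PROOF. We may assume $a>0$. Let $\mathbf f(x)$ be a column of $G(x+a)-G(x)$, or the negative of such a column. It suffices to prove that

$$s\equiv\max_k\limsup_{x\to\infty}f_k(x)/h_k$$

is zero. The function $\mathbf z(x)=s\mathbf h-\mathbf f(x)$ is bounded on $\mathbb R$, solves (5.1), and satisfies $\liminf_{x\to\infty}z_k(x)\ge0$ for all $k$. Moreover, $z_i(x_n)\to0$ for some state $i$ and some sequence $x_n\to\infty$.

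With $q=c(i)-\alpha v(i)$, row $i$ of (5.1) reads

$$v(i)z_i'(x)+qz_i(x)=g(x),\qquad g(x)\equiv\sum_k\int_{[0,\infty)}e^{\alpha y}U_{ik}(dy)z_k(x-y).$$

Fatou's lemma gives $\liminf_{x\to\infty}g(x)\ge0$. Solving this scalar equation, we find, for fixed $t\ge0$ and $n\to\infty$,

$$e^{-qt}z_i(x_n-v(i)t)=z_i(x_n)-\int_0^te^{-qu}g(x_n-v(i)u)\,du\le o(1).$$

Hence $z_i(x_n-v(i)t)\to0$, that is, $f_i(x_n-v(i)t)\to sh_i$.

Add these relations for $t=ma/|v(i)|$, $m=1,\dots,N$. The arguments of $f_i$ are spaced by $a$, so the sum telescopes to a difference of two values of an entry of $G$. Therefore $N|s|h_i\le\gamma$ for every $N$, and $s=0$. □

We can now prove Theorem 5.1 of Miyazawa (2004).

THEOREM 5.1. *Assume* (2.2). *Under* (i) *and* (ii), *$\kappa$ has a unique positive root $\alpha$. Whenever such a root exists, we have $\eta^{(\alpha)}>0$ and, for $i,j\in S$,*

$$\lim_{x\to\infty}e^{\alpha x}P_i(\tau_x^+<\infty,\ M(\tau_x^+)=j)=\frac1{\eta^{(\alpha)}}\Big[\mathbf h\boldsymbol\mu\Big(\Gamma-\frac1\alpha(C+D)\Big)\Big]_{ij},\tag{5.2}$$

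*with the convention $1/\infty=0$. The rows of $\Gamma$ indexed by $S^+$ are zero, and those indexed by $S^-$ are*

$$\Gamma^-=-\mathbf k^-\boldsymbol\pi\big(\Delta_{\mathbf v}+\hat D'(0)\big)-\frac1\alpha(\alpha I-\mathbf k^-\boldsymbol\pi^-)(\mathbf k^-\boldsymbol\pi^--K)^{-1}(I,L)(C+D).\tag{5.3}$$

*Consequently,*

$$\lim_{x\to\infty}e^{\alpha x}P_i(\tau_x^+<\infty)=\frac{-\eta^{(0)}h_i}{\eta^{(\alpha)}}\,\boldsymbol\mu^-\mathbf k^-.\tag{5.4}$$

PROOF. The statement on the root is Lemma 2.1. The description of $\Gamma$ follows from Lemma 3.1 and the two formulas in (4.4).

Apply Lemma 3.2 for a third time, with $(B,Z)=(\alpha,\boldsymbol\mu)$. Then (3.4) and (3.6) give

$$\boldsymbol\mu\Delta_{\mathbf v}G(x)+\int_0^\infty e^{\alpha y}\boldsymbol\mu D(dy)\int_0^yG(x-u)\,du=\boldsymbol\mu\Big(\Gamma-\frac1\alpha Q\Big),\qquad x>0.\tag{5.5}$$

Since $G$ is bounded, it suffices to identify the limit $G_*$ of any convergent sequence $G(x_n)$ with $x_n\to\infty$. By Lemma 5.1, $G(x_n+u)\to G_*$ for every real $u$. Integrate (5.1) over $[x_n,x_n+1]$ and use dominated convergence to get $0=A(\alpha)G_*$. Since the eigenvalue $0$ of $A(\alpha)$ is simple, $G_*=\mathbf h\mathbf r$ for a row vector $\mathbf r\ge\mathbf 0$.

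Now put $x=x_n$ in (5.5). If $\eta^{(\alpha)}$ is finite, dominated convergence gives

$$\eta^{(\alpha)}\mathbf r=\boldsymbol\mu\Big(\Gamma-\frac1\alpha Q\Big).$$

The entries on the right sum to $\boldsymbol\mu\Gamma\mathbf e=-\eta^{(0)}\boldsymbol\mu^-\mathbf k^->0$. So $\eta^{(\alpha)}>0$, and $\mathbf r$ is determined. This proves (5.2) and (5.4) in the finite case.

If $\eta^{(\alpha)}=\infty$, then $\int_0^\infty ye^{\alpha y}\boldsymbol\mu D(dy)\mathbf h=\infty$. The integral term in (5.5) is bounded in $x$, because the other terms are. Fatou's lemma therefore forces $\mathbf r=\mathbf 0$, as claimed. □

REMARK 5.1. Formula (5.3) is written in the form given by Miyazawa, who denotes the matrix by $\Gamma(\alpha)$. By (4.4), the factor $\alpha^{-1}(\alpha I-\mathbf k^-\boldsymbol\pi^-)$ may be deleted. The matrix does not involve $\alpha$: it is the boundary value $\Delta_{\mathbf v}(\Psi(0+)-I)$.

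**6. Applications.** For the reserve process $x-Y(t)$, formula (5.4) is the Cramér–Lundberg approximation, and (5.2) splits it according to the state at ruin. Miyazawa obtains the tail of the stationary fluid queue (his Theorem 6.1) by applying (5.4) to the reversed process, and that step needs no change. His Theorem 5.2, on ruin without deficit, also follows from our argument.

COROLLARY 6.1. *Under* (2.2) *and* (2.3), *for $i\in S$ and $j\in S^+$,*

$$\lim_{x\to\infty}e^{\alpha x}P_i\big(\tau_x^+<\infty,\ M(\tau_x^+)=j,\ Y(\tau_x^+)=x\big)=\frac{h_i}{\eta^{(\alpha)}}\Big[\boldsymbol\mu\begin{pmatrix}-L\\ I^{++}\end{pmatrix}\Delta_{\mathbf v}^{++}\Big]_j.$$

PROOF. Let $\Phi(x)$ be the $S\times S^+$ matrix of the probabilities on the left, so that $\Phi(x)=0$ for $x<0$. Its entries are bounded by (3.1). The proof of Lemma 3.1 shows that $\Phi$ satisfies (3.2), and that the rows of $\Phi(0+)$ indexed by $S^+$ form $I^{++}$.

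With $\Phi$ in place of $\Psi$, the quantity (3.4) is therefore again constant, and it vanishes when $e^{xB}$ is bounded. Letting $x\downarrow0$ now gives $J=Z\Delta_{\mathbf v}\Phi(0+)$. The pair $(K,W)$ yields $(I,L)\Delta_{\mathbf v}\Phi(0+)=0$, and hence

$$\Delta_{\mathbf v}\Phi(0+)=\begin{pmatrix}-L\\ I^{++}\end{pmatrix}\Delta_{\mathbf v}^{++}.$$

The function $e^{\alpha x}\Phi(x)$ is a bounded nonnegative solution of (5.1), and it satisfies (5.5) with right side $\boldsymbol\mu\Delta_{\mathbf v}\Phi(0+)$. These are the only properties of $G$ used in Section 5 to identify its limit. So $e^{\alpha x}\Phi(x)\to\mathbf h\boldsymbol\mu\Delta_{\mathbf v}\Phi(0+)/\eta^{(\alpha)}$. □
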